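\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}[.]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\rar}[1]{\overrightarrow{#1}}
\newcommand{\lar}[1]{\overleftarrow{#1}}
\newcommand{\lin}{\mathrm{lin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

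\title{Linearizing Poisson groupoids by an explicit lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Smilde's theorem that a Poisson groupoid integrating the dual of a triangular Lie bialgebroid is linearizable around its units. An explicit formula lifts the Poisson structure to the pullback of the Lie algebroid along the target map. The lift is non-degenerate near the units, and a single Moser argument finishes the proof. No double structures or integration theorems are needed. The same argument covers Smilde's second theorem, on $r$-matrices of cosymplectic type.
\end{abstract}

MSC classes: 53D17, 58H05
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

This paper concerns the Poisson structure of a Poisson groupoid near the submanifold of units. That submanifold is coisotropic, so the following definition applies to it.

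\begin{definition}
Let $M$ be a coisotropic submanifold of a Poisson manifold $(N,\Pi)$. Use a tubular neighbourhood to move $\Pi$ to the normal bundle of $M$, and let $m_u$ be fibrewise multiplication by $u$. The \emph{linear part} of $\Pi$ is
\[
\Pi_\lin=\lim_{u\to 0}u\,m_u^*\Pi ,
\]
which does not depend on the tubular neighbourhood. We say that $\Pi$ is \emph{linearizable around $M$} if $\varphi^*\Pi=\Pi_\lin$ for some diffeomorphism $\varphi$ between neighbourhoods of $M$ that fixes $M$ pointwise.
\end{definition}

Symplectic groupoids are linearizable around their units by Weinstein's Lagrangian neighbourhood theorem \cite{weinstein1971}. At the other extreme, where $M$ is a point, Ginzburg and Weinstein \cite{gw} linearized the duals of the standard compact Poisson-Lie groups, and Alekseev and Meinrenken \cite{am} the duals of all coboundary Poisson-Lie groups.

\subsection*{Linearization of Poisson groupoids}
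Smilde \cite{smilde} proved the following result over an arbitrary base. It contains the case of symplectic groupoids and the triangular case of \cite{am}. Our purpose is to give it a simpler proof.

\begin{theorem}[Theorem \ref{thm:dual}]\label{thm:introdual}
If $(\cA,\cA^*,r)$ is a triangular Lie bialgebroid over $M$, then every Poisson groupoid $(\cG^*,\Pi)\toto M$ with Lie bialgebroid $(\cA^*,\cA)$ is linearizable around $M$.
\end{theorem}

We also obtain the other linearization theorem for groupoids in \cite{smilde}, which concerns integrations of $\cA$ itself.

\begin{theorem}[Theorem \ref{thm:cosymplectic}]\label{thm:introcosymplectic}
If in addition $r$ is of cosymplectic type, then every Poisson groupoid $(\cG,\Pi)\toto M$ with Lie bialgebroid $(\cA,\cA^*)$ is linearizable around $M$.
\end{theorem}

\subsection*{The lift}
Let $t:\cG^*\to M$ be the target map. The one-forms on the pullback Lie algebroid $t^!\cA\Rightarrow\cG^*$ are generated by the sections $\alpha$ of $\cA^*$ and the differentials of functions $F$ on $\cG^*$. We put
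\[
\Lambda(\alpha,\beta)=r(\alpha,\beta),\qquad
\Lambda(\alpha,dF)=\rar{\alpha}(F),\qquad
\Lambda(dF,dH)=\{F,H\},
\]
where $\rar{\alpha}$ is the right-invariant vector field of $\alpha$. The Jacobi identity for $\Lambda$ has four components, and each is one of the identities defining the given data. Along $M$ the matrix of $\Lambda$ is block triangular, so $\Lambda$ is symplectic near $M$. Rescaling the fibres of $t$ then joins $\Pi$ to $\Pi_\lin$ by a path to which Moser's method applies.

The argument uses the groupoid only through its right-invariant vector fields. We therefore carry it out for a Poisson action of $\cA^*$ (Theorem \ref{thm:criterion}), and deduce Theorems \ref{thm:introdual} and \ref{thm:introcosymplectic} by exhibiting two such actions.

\subsection*{Relation with earlier work}
The idea of lifting $\Pi$ to a symplectic Lie algebroid in which the units are Lagrangian is Smilde's, and \cite{smilde} contains the only earlier proof of Theorem \ref{thm:introdual} that we know. There the lift is obtained by integration. One makes the pullback of $\cA$ to $\cA^*$ into a double Lie algebroid, shows that its canonical symplectic form is infinitesimally multiplicative, integrates the double Lie algebroid to a local LA-groupoid, and proves that closed infinitesimally multiplicative forms integrate to closed forms. Our contribution is to replace these steps by the formula for $\Lambda$. Since $t^!\cA$ is a pullback from the outset, we also avoid the splitting theorem of \cite{blm}, on which the neighbourhood theorem of \cite{smilde} rests. We do not recover the multiplicative structure of the lift, which linearization does not require.

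Two further ingredients have precedents. Over a point, $\Lambda$ is a mixed product Poisson structure of the kind studied by Lu and Mouquin \cite{lm}, and bivectors of the same shape occur in Xu's work on dynamical $r$-matrices \cite{xu2002}. Proposition \ref{prop:moser} is a special case of the neighbourhood theorem of \cite{smilde}; see \cite{llss} for related results. We prove it directly, by the argument of Moser \cite{moser} and Weinstein \cite{weinstein1971} combined with rescaling, as in \cite{am,blm,meinrenken}.

No result of \cite{smilde} is used below. Besides the standard calculus on Lie algebroids, the only input for Theorem \ref{thm:introdual} is Proposition \ref{prop:groupoid}, which says how a Poisson groupoid determines its Lie bialgebroid.

\section{Poisson algebroids and Poisson groupoids}

This section fixes conventions and recalls standard facts; see \cite{mackenzie,mx1994}.

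\subsection{Poisson algebroids}
Let $\cA\Rightarrow M$ be a Lie algebroid with anchor $\rho$ and differential $d$. Sections of $\cA$ act on functions through $\rho$. For $r\in\Gamma(\wedge^2\cA)$ and $\alpha,\beta,\gamma\in\Gamma(\cA^*)$, write $r^\sharp\alpha=r(\alpha,\cdot)$ and
\begin{align}
[\alpha,\beta]_r&=\iota_{r^\sharp\alpha}d\beta-\iota_{r^\sharp\beta}d\alpha+d\big(r(\alpha,\beta)\big),\label{eq:bracket}\\
J_r(\alpha,\beta,\gamma)&=\sum_{\mathrm{cyclic}}\Big((r^\sharp\alpha)\big(r(\beta,\gamma)\big)-d\alpha(r^\sharp\beta,r^\sharp\gamma)\Big).\label{eq:jacobiator}
\end{align}
The Cartan formulas give
\begin{equation}\label{eq:cartan}
J_r(\alpha,\beta,\gamma)=\big\langle\gamma,\,[r^\sharp\alpha,r^\sharp\beta]-r^\sharp[\alpha,\beta]_r\big\rangle
=(\cL_{r^\sharp\alpha}r)(\beta,\gamma)-d\alpha(r^\sharp\beta,r^\sharp\gamma).
\end{equation}
In particular $J_r$ is a trivector, equal up to sign to $\frac12[r,r]$.

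\begin{definition}
The bivector $r$ is \emph{Poisson} if $J_r=0$. Then $(\cA,r)$ is called a \emph{Poisson algebroid}. The bracket \eqref{eq:bracket} and the anchor $\rho\circ r^\sharp$ make $\cA^*$ a Lie algebroid, and $(\cA,\cA^*,r)$ is called a \emph{triangular Lie bialgebroid}.
\end{definition}

If $r$ is non-degenerate, its \emph{inverse} is the two-form $\omega$ with $\iota_{r^\sharp\alpha}\omega=\alpha$. It satisfies $d\omega(r^\sharp\alpha,r^\sharp\beta,r^\sharp\gamma)=J_r(\alpha,\beta,\gamma)$, so it is closed exactly when $r$ is Poisson.

\subsection{Poisson groupoids}
Let $\cG\toto M$ be a Lie groupoid with source $s$, target $t$ and Lie algebroid $\cB=\ker Ts|_M$. A section $b$ of $\wedge^\bullet\cB$ has right- and left-invariant extensions $\rar{b}$ and $\lar{b}$. The map $b\mapsto\rar{b}$ preserves brackets. For $b\in\Gamma(\cB)$, the vector field $\rar{b}$ is $t$-related to the anchor of $b$, while $\lar{b}$ is tangent to the $t$-fibres and commutes with all right-invariant fields. Along $M$, both extensions identify $\cB$ with the normal bundle of $M$, and the two identifications agree.

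\begin{proposition}[\cite{weinstein1988}, \cite{xu1995}; see also \cite{ilx}, Section 2]\label{prop:groupoid}
Let $(\cG,\Pi)\toto M$ be a Poisson groupoid with Lie bialgebroid $(\cB,\cB^*)$, and let $d_*$ be the differential of the Lie algebroid $\cB^*$. Then $M$ is coisotropic, and for $f\in C^\infty(M)$ and $b\in\Gamma(\cB)$,
\[
\{t^*f,\cdot\}=\rar{d_*f},\qquad \cL_{\rar{b}}\Pi=\rar{d_*b}.
\]
\end{proposition}

In some conventions both right-hand sides carry a minus sign. Replacing $\Pi$ by $-\Pi$ removes it and does not affect linearizability.

\section{Lifts to pullback algebroids}

Throughout this section $(\cA,r)\Rightarrow M$ is a Poisson algebroid, $(N,\Pi)$ is a Poisson manifold and $p:N\to M$ is a submersion.

\subsection{Poisson actions}
A bundle map $p^*\cA^*\to TN$ assigns to each $\alpha\in\Gamma(\wedge^k\cA^*)$ a $k$-vector field $\alpha_N$ on $N$.

\begin{definition}
Such a map is a \emph{Poisson action} of $\cA^*$ along $p$ if, for all $f\in C^\infty(M)$ and $\alpha,\beta\in\Gamma(\cA^*)$,
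\begin{align}
\alpha_N(p^*f)&=p^*\big(r(\alpha,df)\big),\tag{A1}\label{A1}\\
\{p^*f,\cdot\}&=(df)_N,\tag{A2}\label{A2}\\
[\alpha_N,\beta_N]&=([\alpha,\beta]_r)_N,\tag{A3}\label{A3}\\
\cL_{\alpha_N}\Pi&=(d\alpha)_N.\tag{A4}\label{A4}
\end{align}
\end{definition}

Conditions \eqref{A1} and \eqref{A3} say that the Lie algebroid $\cA^*$ acts on $N$. The other two are modelled on Proposition \ref{prop:groupoid}.

\subsection{The lift of a Poisson action}
The pullback of $\cA$ along $p$ is the Lie algebroid
\[
\cV=p^!\cA=\{(a,v)\in p^*\cA\oplus TN:\ \rho(a)=Tp(v)\}\Rightarrow N .
\]
Its anchor is $\varrho(a,v)=v$, and $(a,v)\mapsto a$ is a Lie algebroid morphism to $\cA$. Through this morphism we regard functions on $M$ and forms on $\cA$ as functions on $N$ and forms on $\cV$, compatibly with $d$. The dual $\cV^*$ is the quotient of $p^*\cA^*\oplus T^*N$ by the relations $df=d(p^*f)$, for $f\in C^\infty(M)$. It is spanned by the forms $\alpha\in\Gamma(\cA^*)$ and $dF$, for $F\in C^\infty(N)$.

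\begin{proposition}\label{prop:lift}
Given a Poisson action of $\cA^*$ along $p$, the formulas
\[
\Lambda(\alpha,\beta)=r(\alpha,\beta),\qquad
\Lambda(\alpha,dF)=\alpha_N(F),\qquad
\Lambda(dF,dH)=\{F,H\}
\]
define a Poisson bivector $\Lambda\in\Gamma(\wedge^2\cV)$ with $\varrho(\Lambda)=\Pi$.
\end{proposition}

\begin{proof}
The formulas define a skew form on $p^*\cA^*\oplus T^*N$. The elements $df$ and $d(p^*f)$ have the same pairing with every $\beta$ by \eqref{A1}, and with every $dH$ by \eqref{A2}. So the form descends to $\cV^*$. The third formula says that $\varrho(\Lambda)=\Pi$.

Define $a_F\in\Gamma(p^*\cA)$ by $\alpha(a_F)=\alpha_N(F)$. Then
\[
\Lambda^\sharp\alpha=(r^\sharp\alpha,\ \alpha_N),\qquad \Lambda^\sharp dF=(-a_F,\ \{F,\cdot\}).
\]
Since $J_\Lambda$ is a trivector, it suffices to evaluate \eqref{eq:jacobiator} on four kinds of triples. Two of them give the Jacobi identities of $\Pi$ and, by \eqref{A1}, of $r$:
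\[
J_\Lambda(dF,dH,dK)=\sum_{\mathrm{cyclic}}\{F,\{H,K\}\}=0,\qquad
J_\Lambda(\alpha,\beta,\gamma)=J_r(\alpha,\beta,\gamma)=0 .
\]
The third vanishes by \eqref{A4}:
\begin{align*}
J_\Lambda(\alpha,dF,dH)&=\alpha_N\{F,H\}-\{\alpha_NF,H\}-\{F,\alpha_NH\}-d\alpha(a_F,a_H)\\
&=\big(\cL_{\alpha_N}\Pi-(d\alpha)_N\big)(dF,dH).
\end{align*}
For the fourth, \eqref{A2} and \eqref{eq:bracket} give
\begin{align*}
J_\Lambda(\alpha,\beta,dF)&=[\alpha_N,\beta_N]F+\{F,r(\alpha,\beta)\}+d\alpha(r^\sharp\beta,a_F)-d\beta(r^\sharp\alpha,a_F)\\
&=\big([\alpha_N,\beta_N]-([\alpha,\beta]_r)_N\big)F,
\end{align*}
which vanishes by \eqref{A3}.
\end{proof}

\begin{example}
If $\cA=TM$, then $\cV=TN$ and $\Lambda=\Pi$. If $M$ is a point and $\cA=\mathfrak g$ has a basis $e_i$ with dual basis $e^i$, then $\cV=\mathfrak g\times TN$ and $\Lambda=r+\sum_ie_i\wedge(e^i)_N+\Pi$.
\end{example}

\section{Linearization}

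\subsection{A linearization criterion}
Let $\cA\Rightarrow M$ be a Lie algebroid, $p:E\to M$ a vector bundle and $N\subset E$ an open neighbourhood of the zero section. Along the zero section, the pullback $\cV=p^!\cA\Rightarrow N$ splits as
\[
\cV|_M=\cA\oplus E,
\]
where $a\in\cA$ stands for $(a,\rho(a))$ and a vertical vector $e\in E$ stands for $(0,e)$.

\begin{proposition}\label{prop:moser}
Let $\Lambda$ be a non-degenerate Poisson bivector on $\cV$, and suppose that $\cA\subset\cV|_M$ is Lagrangian for its inverse $\Omega$. Then $\Pi=\varrho(\Lambda)$ is linearizable around $M$.
\end{proposition}

\begin{proof}
Shrink $N$ so that $m_u(N)\subset N$ for $u\in[0,1]$. Each $m_u$ lifts to the Lie algebroid morphism $(a,v)\mapsto(a,Tm_u(v))$ of $\cV$, which we also call $m_u$. As $m_0$ takes values in the Lagrangian subbundle $\cA$, we have $m_0^*\Omega=0$. Hence the closed forms
\[
\Omega_u=u^{-1}m_u^*\Omega
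\]
extend smoothly to $u\in[0,1]$.

\emph{The path is non-degenerate.} On $\cV|_M=\cA\oplus E$ the map $m_u$ is $1\oplus u$. So every $\Omega_u$ vanishes on $\cA\times\cA$ and agrees with $\Omega$ on $\cA\times E$, where $\Omega$ is a perfect pairing. Thus all $\Omega_u$, $u\in[0,1]$, are non-degenerate on one neighbourhood of $M$. Let $\Lambda_u$ be their inverses and put $\Pi_u=\varrho(\Lambda_u)$. For $u>0$ we have $\Pi_u=u\,m_u^*\Pi$, so $\Pi_1=\Pi$ and $\Pi_0=\Pi_\lin$.

\emph{The path is exact.} The Euler vector field of $E$ is vertical, so it defines a section $\cE$ of $\cV$ with zero $\cA$-component. On forms we have $u\,\partial_um_u^*=\cL_\cE\, m_u^*$. Indeed, both sides are derivations along $m_u^*$ that commute with $d$, agree on functions and annihilate $\Gamma(\cA^*)$. Applying this to $\Omega$ gives $\partial_u(u\Omega_u)=\cL_\cE\Omega_u=d\iota_\cE\Omega_u$, and therefore
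\[
\Omega_u=d\lambda_u,\qquad \lambda_u=\iota_\cE\int_0^1\Omega_{uw}\,dw .
\]
The one-forms $\lambda_u$ vanish at the points of $M$, because $\cE$ does.

\emph{Moser's argument.} Define $Z_u\in\Gamma(\cV)$ near $M$ by $\iota_{Z_u}\Omega_u=-\partial_u\lambda_u$. Then $(\partial_u+\cL_{Z_u})\Omega_u=0$, and so $(\partial_u+\cL_{Z_u})\Lambda_u=0$. The anchor preserves brackets, so the vector fields $X_u=\varrho(Z_u)$ satisfy
\[
(\partial_u+\cL_{X_u})\Pi_u=0 .
\]
They vanish on $M$. Their flow $\varphi_u$ therefore fixes $M$ and exists for all $u\in[0,1]$ on a neighbourhood of $M$. Since $\varphi_u^*\Pi_u$ is constant in $u$, we get $\varphi_1^*\Pi=\Pi_\lin$.
\end{proof}

\begin{remark}
The linearization can be taken to induce the identity on the normal bundle. Taking linear parts in $\varphi_1^*\Pi=\Pi_\lin$ shows that the normal derivative $\nu$ of $\varphi_1$ preserves $\Pi_\lin$, so one can use $\varphi_1\circ\nu^{-1}$.
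\end{remark}

\begin{theorem}\label{thm:criterion}
Let $M$ be a coisotropic submanifold of $(N,\Pi)$, let $p:N\to M$ be a submersion with $p|_M=\mathrm{id}$, and let $(\cA,r)\Rightarrow M$ be a Poisson algebroid. Suppose that $\cA^*$ has a Poisson action along $p$ which maps $\cA^*$ isomorphically onto the normal bundle $TN|_M/TM$. Then $\Pi$ is linearizable around $M$.
\end{theorem}

\begin{proof}
Using the exponential maps of the fibres of $p$, we may assume that $N$ is a neighbourhood of the zero section in $E=\ker Tp|_M$ and that $p$ is the bundle projection. Let $\Lambda$ be the lift from Proposition \ref{prop:lift}.

We have $\cV^*|_M=\cA^*\oplus E^*$, where $E^*$ is spanned by the $dF$ with $F|_M=0$. The bivector $\Lambda$ vanishes on $E^*\times E^*$ because $M$ is coisotropic. On $\cA^*\times E^*$ it is the pairing $\alpha_N(F)$, which is perfect by hypothesis. So $\Lambda$ is non-degenerate along $M$, and hence on a neighbourhood of $M$. Moreover, $\Lambda^\sharp(E^*)$ lies in the annihilator $\cA$ of $E^*$, and equals it by a rank count. The inverse $\Omega$ satisfies $\Omega(\Lambda^\sharp\xi,\Lambda^\sharp\eta)=\Lambda(\eta,\xi)=0$ for $\xi,\eta\in E^*$. Thus $\cA$ is Lagrangian, and Proposition \ref{prop:moser} applies.
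\end{proof}

\subsection{Dual integrations}
We apply the criterion with $N$ a neighbourhood of the units in a groupoid and with $p=t$. The groupoid need not be Hausdorff: the exponential maps of the $t$-fibres, for a left-invariant metric, always provide a Hausdorff tubular neighbourhood of $M$.

\begin{theorem}\label{thm:dual}
If $(\cA,\cA^*,r)$ is a triangular Lie bialgebroid over $M$, then every Poisson groupoid $(\cG^*,\Pi)\toto M$ with Lie bialgebroid $(\cA^*,\cA)$ is linearizable around $M$.
\end{theorem}

\begin{proof}
Put $\alpha_N=\rar{\alpha}$. Conditions \eqref{A1} and \eqref{A3} hold because $\cA^*$ is the Lie algebroid of $\cG^*$, and for the same reason $\cA^*$ is mapped isomorphically onto the normal bundle of $M$. Proposition \ref{prop:groupoid}, with $\cB=\cA^*$ and $d_*=d$, gives \eqref{A2}, \eqref{A4} and the coisotropy of $M$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

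\subsection{Integrations of cosymplectic type}
A \emph{cosymplectic structure} on a Lie algebroid $\cA$ of rank $2n+k$ is given by closed one-forms $\theta_1,\dots,\theta_k$ and a closed two-form $\omega$ of rank $2n$, with $\omega^n\wedge\theta_1\wedge\dots\wedge\theta_k$ nowhere zero. The form $\omega$ is non-degenerate on the subalgebroid $\cF=\bigcap_j\ker\theta_j$, so its restriction is the inverse of a Poisson bivector $r\in\Gamma(\wedge^2\cF)\subset\Gamma(\wedge^2\cA)$. Bivectors arising in this way are of \emph{cosymplectic type}.

The \emph{Reeb sections} $R_1,\dots,R_k$ are defined by $\iota_{R_j}\omega=0$ and $\theta_i(R_j)=\delta_{ij}$, and they frame a complement of $\cF$. By Cartan's formula $\cL_{R_i}$ annihilates $\omega$ and every $\theta_j$. It therefore annihilates the tensors that they determine:
\begin{equation}\label{eq:reeb}
[R_i,R_j]=0,\qquad \cL_{R_i}r=0 .
\end{equation}

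\begin{theorem}\label{thm:cosymplectic}
If $(\cA,\cA^*,r)$ is a triangular Lie bialgebroid over $M$ with $r$ of cosymplectic type, then every Poisson groupoid $(\cG,\Pi)\toto M$ with Lie bialgebroid $(\cA,\cA^*)$ is linearizable around $M$.
\end{theorem}

\begin{proof}
Up to sign, $\rar{r}-\lar{r}$ makes $\cG$ a Poisson groupoid with this Lie bialgebroid \cite{liuxu}. By Proposition \ref{prop:groupoid}, the difference of two such structures vanishes along $M$ and is preserved by the right-invariant vector fields, so it vanishes near $M$. We may thus assume that $\Pi=\rar{r}-\lar{r}$.

Let $\cA'=\cF\times\RR^k$ be the product of $\cF$ with the abelian Lie algebra $\RR^k$. Then $(\cA',r)$ is a Poisson algebroid. Its one-forms are generated by $\Gamma(\cF^*)$ and the constant forms $e^1,\dots,e^k$, which satisfy $de^j=0$ and $r^\sharp e^j=0$. With $p=t$, put
\[
\alpha_N=\rar{r^\sharp\alpha}\quad\text{for }\alpha\in\Gamma(\cF^*),\qquad (e^j)_N=\lar{R_j}.
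\]
This maps $(\cA')^*$ isomorphically onto the normal bundle $\cA=\cF\oplus\langle R_1,\dots,R_k\rangle$ of $M$.

Conditions \eqref{A1} and \eqref{A2} hold because left-invariant fields annihilate $t^*f$. Given these two, both sides of \eqref{A3} obey the same Leibniz rule, as do both sides of \eqref{A4}. So it suffices to check them on generators. For $\alpha,\beta\in\Gamma(\cF^*)$ they follow from \eqref{eq:cartan}, since right-invariant fields preserve $\lar{r}$. When some $e^j$ is involved, the right-hand sides are zero. So are the left-hand sides, by \eqref{eq:reeb} and because left- and right-invariant fields commute. Theorem \ref{thm:criterion}, applied to $(\cA',r)$, completes the proof.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{am}
A.~Alekseev and E.~Meinrenken.
\newblock Linearization of Poisson Lie group structures.
\newblock {\em J. Symplectic Geom.}, 14(1):227--267, 2016.

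\bibitem{blm}
H.~Bursztyn, H.~Lima, and E.~Meinrenken.
\newblock Splitting theorems for Poisson and related structures.
\newblock {\em J. Reine Angew. Math.}, 754:281--312, 2019.

\bibitem{gw}
V.~Ginzburg and A.~Weinstein.
\newblock Lie-Poisson structure on some Poisson Lie groups.
\newblock {\em J. Amer. Math. Soc.}, 5:445--453, 1992.

\bibitem{ilx}
D.~Iglesias Ponte, C.~Laurent-Gengoux, and P.~Xu.
\newblock Universal lifting theorem and quasi-Poisson groupoids.
\newblock {\em J. Eur. Math. Soc.}, 14:681--731, 2012.

\bibitem{llss}
Y.~Lin, Y.~Loizides, R.~Sjamaar, and Y.~Song.
\newblock Symplectic reduction and a Darboux-Moser-Weinstein theorem for Lie algebroids.
\newblock arXiv:2211.13288, 2022.

\bibitem{liuxu}
Z.-J.~Liu and P.~Xu.
\newblock Exact Lie bialgebroids and Poisson groupoids.
\newblock {\em Geom. Funct. Anal.}, 6(1):138--145, 1996.

\bibitem{lm}
J.-H.~Lu and V.~Mouquin.
\newblock Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras.
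\newblock arXiv:1504.06843, 2015.

\bibitem{mackenzie}
K.~Mackenzie.
\newblock {\em General Theory of Lie Groupoids and Lie Algebroids}.
\newblock Cambridge University Press, 2005.

\bibitem{mx1994}
K.~Mackenzie and P.~Xu.
\newblock Lie bialgebroids and Poisson groupoids.
\newblock {\em Duke Math. J.}, 73(2):415--452, 1994.

\bibitem{meinrenken}
E.~Meinrenken.
\newblock Euler-like vector fields, normal forms, and isotropic embeddings.
\newblock arXiv:2001.10518, 2020.

\bibitem{moser}
J.~Moser.
\newblock On the volume elements on a manifold.
\newblock {\em Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{smilde}
W.~Smilde.
\newblock Linearization of Poisson groupoids.
\newblock arXiv:2108.11491, 2021.

\bibitem{weinstein1971}
A.~Weinstein.
\newblock Symplectic manifolds and their Lagrangian submanifolds.
\newblock {\em Adv. Math.}, 6(3):329--346, 1971.

\bibitem{weinstein1988}
A.~Weinstein.
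\newblock Coisotropic calculus and Poisson groupoids.
\newblock {\em J. Math. Soc. Japan}, 40(4):705--727, 1988.

\bibitem{xu1995}
P.~Xu.
\newblock On Poisson groupoids.
\newblock {\em Internat. J. Math.}, 6(1):101--124, 1995.

\bibitem{xu2002}
P.~Xu.
\newblock Quantum dynamical Yang-Baxter equation over a nonabelian base.
\newblock arXiv:math/0104071, 2001.

\end{thebibliography}

\end{document}
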